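\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\m#1{\boldsymbol{#1}}
\def\twon#1{\left\|#1\right\|_2}
\def\onen#1{\left\|#1\right\|_1}
\def\mixn#1{\left\|#1\right\|_{2,1}}
\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\cI{\mathcal{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Sharp Conditions for Robustly Stable Signal Recovery in Compressed Sensing with Structured Matrix Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider compressed sensing with the matrix $\m{A}+\m{B}\,\mathrm{diag}(\m{\beta})$, where $\m{\beta}\in[-r,r]^n$ is unknown. Yang, Zhang and Xie proved that $\ell_1$ minimization stably recovers $k$-sparse signals if the duplicate restricted isometry constant of $[\m{A},\m{B}]$ obeys $\bar\delta_{4k}<1/(1+\sqrt{2(1+r^2)})$. Later results on block sparsity give $\bar\delta_{4k}<1/\sqrt2$ for mixed-norm minimization. This paper determines, for both methods and large $k$, the sharp recovery region in terms of $\bar\delta_{4k}$ and the constant $\bar\delta_2$ of single column pairs. The threshold for the mixed norm exceeds $1/\sqrt2$ whenever $\bar\delta_2<1/2$. When the column pairs are orthonormal, as in direction of arrival estimation, $\bar\delta_{4k}<\sqrt3-1$ suffices for all $k$ and $r$, and this constant is optimal. The same proof gives the sharp condition $\delta_{2k}<\sqrt3-1$ for standard basis pursuit with unit-norm columns. The error bounds cover compressible signals, and those for the original nonconvex program also hold for its convex relaxation.
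\end{abstract}

\section{Introduction}

Compressed sensing (CS) estimates a sparse or compressible signal $\m{x}^o\in\bR^n$ from measurements $\m{y}=\m{\Phi}\m{x}^o+\m{e}$ with $\twon{\m{e}}\le\epsilon$. Guarantees for $\ell_1$ minimization are usually stated through the restricted isometry constant (RIC) $\delta_{2k}$ of $\m{\Phi}$. Cand\`es \cite{candes} proved that $\delta_{2k}<\sqrt2-1$ is sufficient, and Cai and Zhang \cite{cz} reached $\delta_{2k}<1/\sqrt2$. Examples of Davies and Gribonval \cite{dg} show that no larger constant works for all matrices. The same threshold has since been obtained through the robust null space property \cite{rv} and for the LASSO \cite{ryz}.

When $\m{\Phi}$ is known only approximately, the general error bound of Herman and Strohmer \cite{hs} contains a term proportional to the perturbation. Yang, Zhang and Xie \cite{yzx} removed this term for sparse signals when each column is perturbed along a known direction by an amount of at most $r$. They called this setting SP-CS and analyzed a nonconvex $\ell_1$ program, P-BPDN, using a duplicate RIC $\bar\delta_{4k}$. Their threshold is at most $\sqrt2-1$, and their stability result for compressible signals needs $r=O(k^{-1/2})$. Tan, Yang and Nehorai \cite{tyn} treated SP-CS as a block-sparse problem and analyzed a penalized mixed-norm estimator under $\bar\delta_{4k}<0.1907$. For constrained mixed-norm minimization, the threshold $\sqrt2-1$ of Eldar and Mishali \cite{em} was raised to $1/\sqrt2$ by Chen and Li \cite{cl}. To our knowledge, this is the weakest condition on $\bar\delta_{4k}$ available for a tractable method in SP-CS.

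This paper starts from the observation that the extremal matrices of \cite{cz,cl} have columns of squared norm close to $1+1/\sqrt2$. Matrices used in SP-CS have normalized or nearly normalized columns. We show that this raises the threshold, and we compute by how much. The main result is a null space inequality whose constant depends on both $\bar\delta_{4k}$ and $\bar\delta_2$ and is asymptotically optimal. It gives the sharp recovery regions of P-BPDN, of its convex relaxation and of mixed-norm minimization. For orthonormal column pairs it replaces $1/\sqrt2\approx0.707$ by $\sqrt3-1\approx0.732$, which appears to be new even in standard CS.

The proof uses the sparse representation of a polytope due to Cai and Zhang \cite{cz} and Xu and Xu \cite{xx}, and it compares an upper and a lower isometry inequality as in \cite{cz}. The new step is to apply these two inequalities on \emph{different} random supports. The supports are coupled so that the fluctuations cancel off the diagonal of the Gram matrix. Our counterexamples use two-level null vectors, as do those of \cite{dg,cz}, but have prescribed column norms.

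The following notation is used. Vectors and matrices are bold, $\odot$ is the entrywise product, and $\m{x}^k$ is a best $k$-term approximation of $\m{x}^o$. A vector $\m{z}=[\m{x}^T,\m{p}^T]^T$ of length $2n$ has blocks $\m{z}_j=(x_j,p_j)^T$ and mixed norm $\mixn{\m{z}}=\sum_j\twon{\m{z}_j}$. Setting the blocks outside a set $T$ to zero gives $\m{z}_T$. We assume $n\ge2k$ and write $w=\sqrt{1+r^2}$.

Section \ref{sec:prelim} recalls the model and the known guarantees. Section \ref{sec:main} states and discusses the new results, and Section \ref{sec:concl} concludes. The proofs are in the Appendices.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Definitions}

The SP-CS model of \cite{yzx} is
\begin{equation}\label{eq:model}
\m{y}=\left(\m{A}+\m{B}\,\mathrm{diag}(\m{\beta}^o)\right)\m{x}^o+\m{e},\qquad \m{\beta}^o\in[-r,r]^n,\qquad \twon{\m{e}}\le\epsilon,
\end{equation}
where $r>0$, $\epsilon\ge0$ and the $m\times n$ matrices $\m{A}$, $\m{B}$, with columns $\m{a}_j$, $\m{b}_j$, are known. Let $\m{\Psi}=[\m{A},\m{B}]$ and let $\m{z}^o$ have blocks $(x_j^o,\beta_j^ox_j^o)^T$. Then $\m{y}=\m{\Psi}\m{z}^o+\m{e}$.

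\begin{defi}[\cite{yzx}]
The duplicate RIC $\bar\delta_{2s}$ of $\m{\Psi}$ is the least $\delta$ such that $\big|\twon{\m{\Psi}\m{z}}^2-\twon{\m{z}}^2\big|\le\delta\twon{\m{z}}^2$ whenever $\m{z}$ has at most $s$ nonzero blocks.
\end{defi}

The standard RIC $\delta_s$ is defined in the same way with blocks of size one. Note that $\bar\delta_2=0$ exactly when every pair $\m{a}_j,\m{b}_j$ is orthonormal.

Recovery is called \emph{robustly stable} in \cite{yzx} if, at a fixed perturbation level, the error is $O(\epsilon)$ for $k$-sparse signals and $O(k^{1/2-q}+\epsilon)$ for signals whose sorted entries are $O(j^{-q})$, $q>1$. Both statements follow from an error bound of order $k^{-1/2}\onen{\m{x}^o-\m{x}^k}+\epsilon$.

We study three programs. Each minimizes over $\m{z}$ subject to $\twon{\m{y}-\m{\Psi}\m{z}}\le\epsilon$:
\begin{align*}
\text{P-BPDN:}\quad&\min\ \onen{\m{x}}\quad\text{with }\m{p}=\m{\beta}\odot\m{x}\text{ for some }\m{\beta}\in[-r,r]^n,\\
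\text{R-BPDN:}\quad&\min\ \textstyle\sum_j\max\{|x_j|,|p_j|/r\},\\
\text{J-BPDN:}\quad&\min\ \mixn{\m{z}}.
\end{align*}
P-BPDN is the perturbed basis pursuit denoising program of \cite{yzx}. R-BPDN is the convex relaxation proposed in \cite[Sec.~IV]{yzx}, with its auxiliary variables eliminated. J-BPDN is the joint-sparse program of \cite{em,tyn}.

\subsection{Known Recovery Guarantees}

The next two theorems are quoted for comparison only.

\begin{thm}[\cite{yzx}]\label{thm:yzx}
If $d=1-(1+\sqrt2w)\bar\delta_{4k}>0$, then a solution of P-BPDN satisfies
\[
\twon{\widehat{\m{x}}-\m{x}^o}\le\frac{2\left[1+(\sqrt2w-1)\bar\delta_{4k}\right]k^{-1/2}+2\sqrt2\,r\bar\delta_{4k}}{d}\onen{\m{x}^o-\m{x}^k}+\frac{4\sqrt{1+\bar\delta_{4k}}}{d}\,\epsilon .
\]
\end{thm}

\begin{thm}[\cite{cl}]\label{thm:cl}
If $\bar\delta_{4k}<1/\sqrt2$, then a solution of J-BPDN satisfies
\[
\twon{\widehat{\m{z}}-\m{z}^o}\le Ck^{-1/2}\min_{|T|\le k}\mixn{\m{z}^o_{T^c}}+C'\epsilon,
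\]
where $C$ and $C'$ depend only on $\bar\delta_{4k}$.
\end{thm}

\section{Sharp Recovery Conditions in SP-CS}\label{sec:main}

\subsection{Problem Description}

We ask for which $\delta$ and $\nu$ the assumptions
\begin{equation}\label{eq:assume}
\bar\delta_{4k}\le\delta,\qquad\bar\delta_2\le\nu
\end{equation}
guarantee recovery. All thresholds turn out to lie below $3/4$, so we take $0<\delta\le3/4$ and $\nu\ge0$ throughout. The choice $\nu=\delta$ makes the second assumption redundant.

Let $\bar\nu=\min\{\nu,\delta^2\}$, and let $\mu=\mu(\delta,\nu)$ be the positive root of
\begin{equation}\label{eq:mu}
\delta^2\mu^2+(1-\delta)\sqrt{\delta^2-\bar\nu^2}\;\mu=(1-\delta)(2+\delta-\bar\nu).
\end{equation}
Put also
\[
\mu_0=\frac{\sqrt{1-\delta^2}}{\delta},\qquad\tau_0=\frac{\sqrt{1+\delta}}{1-\delta},\qquad
\lambda=\begin{cases}w&\text{for P-BPDN and R-BPDN},\\1&\text{for J-BPDN}.\end{cases}
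\]
Lemma \ref{lem:par} in Appendix A shows that $\mu=\mu_0$ if $\nu\ge\delta^2$ and that $\mu>\mu_0$ if $\nu<\delta^2$.

\subsection{Main Results}

Theorems \ref{thm:nsp}, \ref{thm:rec} and \ref{thm:sharp} are proved in Appendices B, C and D, respectively.

\begin{thm}\label{thm:nsp}
Assume (\ref{eq:assume}). The inequality
\begin{equation}\label{eq:nsp}
\twon{\m{f}_T}\le\rho\,k^{-1/2}\mixn{\m{f}_{T^c}}+\tau\twon{\m{\Psi}\m{f}}
\end{equation}
holds for all $\m{f}$ and all $|T|\le k$ in each of the following cases:
\begin{itemize}
\item[(a)] $\rho=1/\mu_0$ and $\tau=\tau_0$;
\item[(b)] $k\ge2$, $\rho=\sqrt{k/(k-1)}\,/\mu$ and $\tau=2\tau_0$;
\item[(c)] $\nu=0$, $4/7\le\delta\le\sqrt3-1$, $\rho=1/\mu$ and $\tau=2\tau_0$.
\end{itemize}
\end{thm}

Case (a) is a block form of the Cai--Zhang estimate, and its constant $\rho$ appears in \cite{ryz}; see also \cite{rv}. Cases (b) and (c) are the new ones.

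\begin{thm}\label{thm:rec}
Assume (\ref{eq:model}) and (\ref{eq:assume}), take $\rho,\tau$ from any applicable case of Theorem \ref{thm:nsp}, and suppose that $\lambda\rho<1$. Let $\widehat{\m{z}}$ solve the corresponding program, and let $\widehat\beta_j$ minimize $|\widehat p_j-\beta\widehat x_j|$ over $\beta\in[-r,r]$. Then
\begin{align}
\twon{\widehat{\m{x}}-\m{x}^o}\le\twon{\widehat{\m{z}}-\m{z}^o}&\le\frac{(1+2\rho)w}{1-\lambda\rho}\,k^{-1/2}\onen{\m{x}^o-\m{x}^k}+\frac{(2+\lambda)\tau}{1-\lambda\rho}\,\epsilon,\label{eq:errx}\\
\twon{(\widehat{\m{\beta}}-\m{\beta}^o)\odot\m{x}^o}&\le(w+2r)\twon{\widehat{\m{z}}-\m{z}^o}.\label{eq:errb}
\end{align}
In particular, if $\lambda<\mu(\delta,\nu)$, then recovery is robustly stable for all sufficiently large $k$.
\end{thm}

\begin{thm}\label{thm:sharp}
Suppose that $\lambda>\mu(\delta,\nu)$. For all sufficiently large $k$ there are a real matrix $\m{\Psi}$ satisfying (\ref{eq:assume}) and a $k$-sparse $\m{x}^o$ such that, with $\m{\beta}^o=\m{0}$ and $\epsilon=0$, no solution of the corresponding program has $\widehat{\m{x}}=\m{x}^o$. If $\nu=0$ or $r\le1$, the columns of $\m{B}$ can be taken to have unit norm.
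\end{thm}

To make the conditions explicit, set
\[
\delta^*(\lambda)=\frac{4}{1+\lambda+\sqrt{9\lambda^2-6\lambda+9}},\qquad\text{so that}\quad\delta^*(1)=\sqrt3-1 .
\]

\begin{cor}\label{cor:explicit}
For every $k\ge1$, each of the following conditions gives robustly stable recovery of sparse and compressible signals:
\begin{itemize}
\item[(1)] $\bar\delta_{4k}<1/\sqrt{2+r^2}$, for P-BPDN and R-BPDN with any $r$;
\item[(2)] $\bar\delta_2=0$ and $\bar\delta_{4k}<\delta^*(\sqrt{1+r^2})$, for P-BPDN and R-BPDN with $r\le1$;
\item[(3)] $\bar\delta_2=0$ and $\bar\delta_{4k}<\sqrt3-1$, for J-BPDN with any $r$.
\end{itemize}
In standard CS with unit-norm columns, $\delta_{2k}<\sqrt3-1$ gives stable recovery by $\ell_1$ minimization. None of these four thresholds can be replaced by a larger one that is independent of $k$.
\end{cor}

\begin{IEEEproof}
The inequality $w<\mu_0$ is equivalent to $\delta<1/\sqrt{2+r^2}$, so case (a) gives (1). By (\ref{eq:mu}), $\lambda<\mu(\delta,0)$ is equivalent to $(\lambda^2-\lambda+1)\delta^2+(\lambda+1)\delta<2$, that is, to $\delta<\delta^*(\lambda)$. For $1\le\lambda\le\sqrt2$ we have $4/7<\delta^*(\lambda)\le\sqrt3-1$. Thus case (c) with $\delta=\max\{\bar\delta_{4k},4/7\}$ gives (2) and (3). Sharpness follows from Theorem \ref{thm:sharp}, with $\nu=\delta$ for (1) and $\nu=0$ for (2) and (3).

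The proof of Theorem \ref{thm:nsp} does not depend on the block size. For blocks of size one, the J-BPDN argument in Appendix C gives (\ref{eq:errx}) with $w=\lambda=1$. The matrix with columns $\m{\phi}_j$ in Appendix D, for $\nu=0$, is the required counterexample.
\end{IEEEproof}

\begin{rem}
For $r>1$ and $k\ge2$, case (b) gives statement (2) with the threshold $\delta^*\big(w\sqrt{k/(k-1)}\big)$. The sufficient conditions do not need the normalization of $\m{B}$ assumed in \cite{yzx}. For $r>1$ and $\nu>0$, sharpness is asserted only in the class of matrices without that normalization.
\end{rem}

\subsection{Interpretation of the Results}

Theorems \ref{thm:rec} and \ref{thm:sharp} identify $\mu(\delta,\nu)=\lambda$ as the boundary of the recovery region as $k\to\infty$. Table \ref{tab} compares the resulting thresholds with the earlier ones.

\begin{table}[h]
\centering
\caption{Thresholds on $\bar\delta_{4k}$ valid for every $k$ (rounded down)}\label{tab}
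\begin{tabular}{lllccc}
\hline
Result&Program&Column pairs&$r\to0$&$r=0.3$&$r=1$\\
\hline
Theorem \ref{thm:yzx} \cite{yzx}&P-BPDN&general&0.414&0.403&0.333\\
Corollary \ref{cor:explicit}(1)&P-BPDN, R-BPDN&general&0.707&0.691&0.577\\
Corollary \ref{cor:explicit}(2)&P-BPDN, R-BPDN&orthonormal&0.732&0.716&0.595\\
\hline
Theorem \ref{thm:cl} \cite{cl}&J-BPDN&general&0.707&0.707&0.707\\
Corollary \ref{cor:explicit}(3)&J-BPDN&orthonormal&0.732&0.732&0.732\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm:rec} improves the conclusion of Theorem \ref{thm:yzx} as well as its hypothesis. The whole approximation term in (\ref{eq:errx}) carries the factor $k^{-1/2}$, so compressible signals no longer require $r=O(k^{-1/2})$. The bound (\ref{eq:errb}) does not involve the spectral norm of $\m{\Psi}$, which appears in the corresponding bound of \cite{yzx}. In the example $\bar\delta_{4k}=0.2$ of \cite{yzx}, the error bounds $8.50\epsilon$ for $r=0.1$ and $11.0\epsilon$ for $r=1$ become $5.18\epsilon$ and $6.58\epsilon$.

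Theorem \ref{thm:cl} cannot be improved using $\bar\delta_{4k}$ alone, but little extra information is needed. Since $\mu(1/\sqrt2,\nu)>1$ for every $\nu<1/2$, any such bound on $\bar\delta_2$ moves the threshold of J-BPDN above $1/\sqrt2$ for large $k$. For instance, case (b) applies when $\bar\delta_2\le0.1$, $\bar\delta_{4k}\le0.72$ and $k\ge50$. The constant $\bar\delta_2$ is easy to compute, as it requires only the eigenvalues of $n$ matrices of size $2\times2$.

\subsection{Relaxation of the Nonconvex Program}

As in \cite{yzx}, the proof of Theorem \ref{thm:rec} uses only that $\widehat{\m{z}}$ is feasible and that its objective value is at most that of $\m{z}^o$. Any point with these two properties satisfies the same bounds.

It was asked in \cite{yzx} whether a solution of the relaxation R-BPDN always solves P-BPDN. It does not. Take the single pair $\m{\Psi}=\m{I}_2$ with $r=1$, $x^o=1/2$, $\beta^o=1$, $\m{y}=(0,1)^T$ and $\epsilon=1/\sqrt2$. The unique solution of R-BPDN is $(x,p)=(0,1-\epsilon)$, which violates $|p|\le r|x|$. Nevertheless, Theorems \ref{thm:rec} and \ref{thm:sharp} give the two programs the same error bounds and the same sharp region. The guarantee for P-BPDN is therefore attained by a convex program.

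\subsection{Application to DOA Estimation}

The proofs of Theorems \ref{thm:nsp} and \ref{thm:rec} also cover complex $\m{A},\m{B},\m{x}^o,\m{e}$ with real $\m{\beta}^o$. In the off-grid direction of arrival (DOA) model of \cite{yzx}, $\m{a}_j$ has entries $m^{-1/2}\exp\{i\pi(l-\frac{m+1}2)\theta_j\}$, $l=1,\dots,m$, and $\m{b}_j$ is its normalized derivative in $\theta_j$. Their inner product is a multiple of $\sum_l(l-\frac{m+1}2)=0$. Hence $\bar\delta_2=0$, and the thresholds for orthonormal pairs apply to this model with no added assumption on its columns.

\section{Conclusion}\label{sec:concl}

This paper determined the asymptotically sharp conditions on $(\bar\delta_{4k},\bar\delta_2)$ for robustly stable recovery in SP-CS by P-BPDN, its convex relaxation and mixed-norm minimization. For orthonormal column pairs the mixed-norm threshold is $\sqrt3-1$, and the same constant governs standard CS with unit-norm columns. The exact thresholds for a fixed small $k$, and the effect of normalization on RICs of other orders, are not settled here.

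\section*{Appendix A\\The Parameter $\mu$}

For $0\le\nu\le\delta^2$ and $0<a\le1$, put $\sigma_\pm=\sqrt{\delta\pm\nu}$ and
\[
P(a)=\delta-\nu+\frac{\delta+\nu}{a},\qquad Q(a)=\delta+\nu+\frac{\delta-\nu}{2-a},\qquad R(a)=\frac{4(1-\delta)(P(a)+1-\delta)}{P(a)Q(a)} .
\]

\begin{lem}\label{lem:par}
There is $\alpha\in(0,1]$ with $R'(\alpha)=0$ and $R(\alpha)=\mu^2$. Write $P=P(\alpha)$, $Q=Q(\alpha)$ and $\xi=2(1-\delta)/P$. Then
\begin{equation}\label{eq:par}
\mu^2Q=2(1-\delta)(2+\xi),\qquad\frac{\sigma_+\xi}{\alpha}=\frac{\sigma_-\mu}{2-\alpha},\qquad\sigma_-(2+\xi)\ge\sigma_+\mu .
\end{equation}
Moreover $\mu_0\le\mu\le\sqrt2\mu_0$, and $\mu=\mu_0$ exactly when $\nu=\delta^2$.
\end{lem}

\begin{IEEEproof}
We have $R(1)=\mu_0^2$ and
\[
(\log R)'(a)=\frac{(1-\delta)(\delta+\nu)}{a^2P(a)(P(a)+1-\delta)}-\frac{\delta-\nu}{(2-a)^2Q(a)} .
\]
As $a\to0$ this tends to $\frac{1-\delta}{\delta+\nu}-\frac{\delta-\nu}{2(3\delta+\nu)}$, which is positive because $\delta\le3/4$. At $a=1$ it equals $\frac{\nu-\delta^2}{\delta(1+\delta)}$. If $\nu=\delta^2$, take $\alpha=1$. Otherwise $R$ has an interior maximizer $\alpha$, and $R(\alpha)>\mu_0^2$. In both cases $R'(\alpha)=0$. Since $P\ge2\delta$ and $Q\ge3\delta/2$, we also have $R(\alpha)\le\frac43\mu_0^2$.

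For the moment define $\mu$ as $\sqrt{R(\alpha)}$. The first identity in (\ref{eq:par}) restates this definition. The second is $R'(\alpha)=0$, because $\frac{(1-\delta)Q}{P(P+1-\delta)}=\xi^2/\mu^2$. Both sides of the second identity must then equal $(\sigma_+\xi+\sigma_-\mu)/2$. Substituting this into $\xi P=2(1-\delta)$ and into the first identity gives
\[
(3\delta-\nu)\xi+\sigma_+\sigma_-\mu=4(1-\delta),\qquad(3\delta+\nu)\mu^2+\sigma_+\sigma_-\xi\mu=4(1-\delta)(2+\xi).
\]
Eliminating $\xi$ yields (\ref{eq:mu}), so $\mu=\mu(\delta,\nu)$. Finally,
\[
\frac{2+\xi}{\mu}=\frac{\mu Q}{\xi P}=\frac{\sigma_+}{\sigma_-}\cdot\frac{(2-\alpha)Q}{\alpha P}\ge\frac{\sigma_+}{\sigma_-},
\]
since $(2-\alpha)Q\ge2\delta\ge\alpha P$.
\end{IEEEproof}

\section*{Appendix B\\Proof of Theorem \ref{thm:nsp}}

\subsection*{Reduction and sampling}

Order the blocks so that $c_j=\twon{\m{f}_j}$ is nonincreasing. It suffices to treat $T=\{1,\dots,k\}$. Write $\m{f}_j=c_j\m{\omega}_j$ with $\twon{\m{\omega}_j}=1$, and let $\m{\Phi}$ have columns $[\m{a}_j,\m{b}_j]\m{\omega}_j$. Then $\m{\Phi}\m{c}=\m{\Psi}\m{f}$. Let $\m{H}=\mathrm{Re}(\m{\Phi}^*\m{\Phi})-\m{I}$. For real vectors write $H[\m{u},\m{v}]=\m{u}^T\m{H}\m{v}$ and $H[\m{u}]=H[\m{u},\m{u}]$. By (\ref{eq:assume}), every principal submatrix of $\m{H}$ of order at most $2k$ has spectral norm at most $\delta$, and $|H_{jj}|\le\nu$.

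Let $N_h=\sum_{j\le h}c_j^2$ and $M_h=\sum_{j>h}c_j$. The first lemma finds a cut beyond which $\m{c}$ is well spread.

\begin{lem}\label{lem:cut}
For integers $1\le K\le D\le2k$, there is $t\in\{1,\dots,K\}$ such that $h=D-t$ satisfies
\[
M_h^2/t\le M_{D-K}^2/K,\qquad c_{h+1}\le M_h/(2t-1).
\]
\end{lem}

\begin{IEEEproof}
Choose $t$ to minimize $M_{D-t}^2/t$. The second inequality is trivial if $t=1$. If $t\ge2$, minimality gives $M_h-c_{h+1}\ge M_h\sqrt{1-1/t}\ge M_h\left(1-\frac1{2t-1}\right)$, where the last step uses $(2t-1)^2\ge4t(t-1)$.
\end{IEEEproof}

Given such a cut, write $\m{c}=\m{u}+\m{q}$, where $\m{u}$ keeps the first $h$ entries. Put $N=N_h\ge N_{D-K}$, $M=M_h$ and
\begin{equation}\label{eq:I}
\cI=N+H[\m{u}]+H[\m{u},\m{q}]=\mathrm{Re}\langle\m{\Phi}\m{u},\m{\Psi}\m{f}\rangle\le\sqrt{(1+\delta)N}\,\twon{\m{\Psi}\m{f}} .
\end{equation}
If $M=0$, then $\cI\ge(1-\delta)N$, so $\sqrt N\le\tau_0\twon{\m{\Psi}\m{f}}$ and there is nothing more to prove. Assume $M>0$. For $Y\ge0$, (\ref{eq:I}) gives the implication
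\begin{equation}\label{eq:impl}
\cI\ge C(N-Y^2)\ \text{ for some }C\ge\tfrac{1-\delta}2\quad\Longrightarrow\quad\sqrt N\le Y+2\tau_0\twon{\m{\Psi}\m{f}},
\end{equation}
because $N-Y^2\ge\sqrt N(\sqrt N-Y)$ when $\sqrt N\ge Y$.

Let $s$ be an integer with $1\le s\le2t-1$. The vector $s\m{q}/M$ has entries in $[0,1]$ that sum to $s$. It is therefore a convex combination of indicator vectors of $s$-element subsets of its support; this is the form of the polytope representation \cite{cz,xx} that we need. Hence there is a random vector $\m{v}$ with exactly $s$ nonzero entries, all beyond index $h$, such that
\begin{equation}\label{eq:v}
\bE\m{v}=\m{q},\qquad\twon{\m{v}}^2=M^2/s .
\end{equation}

\begin{lem}\label{lem:sample}
Let a real vector $\m{d}$ be supported in a set of $L\ge2$ indices, and let $1\le j\le L$.
\begin{itemize}
\item[(i)] There is a random $j$-sparse vector $\widetilde{\m{d}}$ on this set with mean $\m{d}$ and
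\[
\bE\|\widetilde{\m{d}}\|_2^2=\frac Lj\twon{\m{d}}^2,\qquad\bE\,\widetilde d_i\widetilde d_l=\frac{L(j-1)}{j(L-1)}\,d_id_l\quad(i\ne l).
\]
\item[(ii)] If $0<\pi\le\frac{j-1}{L-1}$, there is a random $j$-sparse vector $\widetilde{\m{d}}$ on this set with mean $\m{d}$ and
\[
\bE\|\widetilde{\m{d}}\|_2^2=\twon{\m{d}}^2/\pi,\qquad\big|\bE H[\widetilde{\m{d}}]-H[\m{d}]\big|\le\nu(1/\pi-1)\twon{\m{d}}^2 .
\]
\end{itemize}
\end{lem}

\begin{IEEEproof}
For (i), restrict $\m{d}$ to a uniformly random $j$-element subset and multiply by $L/j$.

For (ii), take such a subset with probability $\frac{L(j-1)}{j(L-1)}$ and the empty set otherwise. Each index is then chosen with probability $\pi_0=\frac{j-1}{L-1}$, and each pair with probability $\pi_0^2$. Keep each chosen index independently with probability $\pi/\pi_0$, restrict $\m{d}$ to the kept indices, and divide by $\pi$. Then $\bE\,\widetilde d_i\widetilde d_l=d_id_l$ for $i\ne l$ and $\bE\,\widetilde d_i^{\,2}=d_i^2/\pi$. The claim follows from $|H_{ii}|\le\nu$.
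\end{IEEEproof}

Below, $\widetilde{\m{v}}$ is sampled conditionally on $\m{v}$, and $\widetilde{\m{u}}$ is independent of both.

\subsection*{Case (a)}

Apply Lemma \ref{lem:cut} with $D=2k$ and any $K\le2k-1$, and take $s=t$ in (\ref{eq:v}). The vector $\m{u}+\m{v}$ is $2k$-sparse, so
\[
\cI=N+\bE H[\m{u},\m{u}+\m{v}]\ge N-\delta\sqrt N\sqrt{N+M^2/t}.
\]
The function $Z\mapsto Z-\delta\sqrt{Z^2+M^2/t}$ has slope at least $1-\delta$ and vanishes at $M/(\mu_0\sqrt t)$. By (\ref{eq:I}), its value at $\sqrt N$ is at most $\sqrt{1+\delta}\twon{\m{\Psi}\m{f}}$. Consequently,
\begin{equation}\label{eq:a}
\sqrt{N_{2k-K}}\le\frac{M_{2k-K}}{\mu_0\sqrt K}+\tau_0\twon{\m{\Psi}\m{f}} .
\end{equation}
The choice $K=k$ proves (a).

\subsection*{Case (b)}

If $\nu\ge\delta^2$, then (b) follows from (a). Assume $\nu<\delta^2$ and take $\alpha,P,Q,\xi$ from Lemma \ref{lem:par}. Apply Lemma \ref{lem:cut} with $D=2k-1$ and $K=k-1$. Then $h=2k-1-t\ge k$ and $M^2/t\le M_k^2/(k-1)$, so it suffices to prove
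\begin{equation}\label{eq:goal}
\sqrt N\le\frac{M}{\mu\sqrt t}+2\tau_0\twon{\m{\Psi}\m{f}} .
\end{equation}
For $t=1$ this follows from (\ref{eq:a}) with $K=2$, since $\mu\le\sqrt2\mu_0$.

For $t\ge2$, let $s=\max\{t+1,\lceil(2-\alpha)(t-1)\rceil\}$. Then $s\le2t-1$ and $s\le(2-\alpha)t+1$. Take $\m{v}$ from (\ref{eq:v}). Lemma \ref{lem:sample}(ii), with $L=s$ and rate $\pi=t/(s-1)$, gives a $(t+1)$-sparse vector $\widetilde{\m{v}}$. With $L=h$ and rate $\alpha$, it gives a $(2k-s)$-sparse vector $\widetilde{\m{u}}$. The rate $\alpha$ is allowed because $t\le k-1$ implies
\[
\frac{2k-s-1}{h-1}\ge1-\frac{(1-\alpha)t}{2(k-1)-t}\ge\alpha .
\]
Both $\xi\widetilde{\m{u}}-\m{v}$ and $(2+\xi)\m{u}+\widetilde{\m{v}}$ are $2k$-sparse. Apply the upper isometry bound to the first and the lower bound to the second. Taking expectations and using Lemma \ref{lem:sample}(ii), we obtain
\begin{align*}
\bE H[\xi\m{u}-\m{v}]&\le\delta\left(\frac{\xi^2N}{\alpha}+\frac{M^2}s\right)+\nu\left(\frac1\alpha-1\right)\xi^2N,\\
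-\bE H[(2+\xi)\m{u}+\m{v}]&\le\delta\left((2+\xi)^2N+\frac{M^2}{\pi s}\right)+\nu\left(\frac1\pi-1\right)\frac{M^2}s .
\end{align*}
Add the two inequalities. The terms $\bE H[\m{v}]$ cancel, and the left side becomes
\[
-4(1+\xi)\left(H[\m{u}]+H[\m{u},\m{q}]\right)=4(1+\xi)(N-\cI).
\]
On the right side, the coefficient of $N$ is $4\delta(1+\xi)+\xi^2P$. The coefficient of $M^2/t$ is
\[
\frac{(\delta+\nu)(s-1)+(\delta-\nu)t}{s}\le\delta+\nu+(\delta-\nu)\frac{t-1}{s}\le Q .
\]
Using $\xi P=2(1-\delta)$ and (\ref{eq:par}), we conclude that
\[
4(1+\xi)\,\cI\ge2(1-\delta)(2+\xi)\left(N-\frac{M^2}{\mu^2t}\right).
\]
Now (\ref{eq:impl}) gives (\ref{eq:goal}).

\subsection*{Case (c)}

Here $\m{H}$ has zero diagonal. Put $\kappa=(1-\delta)/\delta\in[\frac{\sqrt3-1}2,\frac34]$, $D_0=4\kappa-\mu^2$ and $D_1=D_0+4\kappa^2$. We first locate the number $\alpha$ of Lemma \ref{lem:par}. For $\nu=0$,
\[
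F(a):=(1+a)(3-a)\left(R(a)-\mu^2\right)=(2-a)(D_0+D_1a)-\mu^2(1+a).
\]
This polynomial has a double root at $\alpha$, so $F(a)=-D_1(a-\alpha)^2$. Evaluating it at $-1$ and $2$ gives
\[
D_1(1+\alpha)^2=12\kappa^2,\qquad D_1(2-\alpha)^2=3\mu^2 .
\]
Thus $D_1>0$ and $\frac{2-\alpha}{1+\alpha}=\frac\mu{2\kappa}$. Equation (\ref{eq:mu}) reads $(\mu/\kappa)^2+\mu/\kappa=2+3/\kappa$, so $2\le\mu/\kappa\le1+\sqrt3$. It follows that
\begin{equation}\label{eq:range}
2-\sqrt3\le\alpha\le\frac12,\qquad D_0=D_1\left(1-\frac{(1+\alpha)^2}3\right)\ge\frac{D_1}4>0 .
\end{equation}

Apply Lemma \ref{lem:cut} with $D=2k$ and $K=k$. Then $h=2k-t\ge k$ and $M^2/t\le M_k^2/k$, so again it suffices to prove (\ref{eq:goal}).

If $t=1$, take $s=1$ in (\ref{eq:v}), so that $H[\m{v}]=0$. Then $4(N-\cI)=-\bE H[2\m{u}+\m{v}]\le\delta(4N+M^2)$. Since $4\kappa\ge\mu^2$, this gives $\cI\ge(1-\delta)(N-M^2/\mu^2)$, and (\ref{eq:impl}) applies.

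Let $t\ge2$. Take an integer $\ell$ nearest to $\alpha t$, and put $a=\ell/t$ and $s=2t-\ell$. By (\ref{eq:range}), $\ell\ge1$ and $a\le3/4$, so $t<s\le2t-1$. Take $\m{v}$ from (\ref{eq:v}). Lemma \ref{lem:sample}(i) gives a $t$-sparse $\widetilde{\m{v}}$ and a $(2k-s)$-sparse $\widetilde{\m{u}}$ with
\[
\bE H[\widetilde{\m{v}}]=\theta\,\bE H[\m{v}],\qquad\bE\|\widetilde{\m{v}}\|_2^2=\frac{M^2}t,\qquad\bE H[\widetilde{\m{u}}]=\theta_1H[\m{u}],\qquad\bE\|\widetilde{\m{u}}\|_2^2\le\frac Na,
\]
where $\theta=\frac{s(t-1)}{t(s-1)}\in(0,1]$ and $\theta_1\in[0,1]$. The last bound uses $(2k-s)/h=1-(t-\ell)/h\ge a$. Set
\[
\zeta=\frac{2\kappa\theta a}{1+a},\qquad\gamma=\frac{\theta_1}{\theta},\qquad g=1+\sqrt{1+2\zeta+\gamma\zeta^2},\qquad\Lambda=2(g+\zeta)=g^2-\gamma\zeta^2 .
\]
Apply the upper isometry bound to $\zeta\widetilde{\m{u}}/\theta-\m{v}$ and multiply it by $\theta$. Apply the lower bound to $g\m{u}+\widetilde{\m{v}}$. In expectation,
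\begin{align*}
\gamma\zeta^2H[\m{u}]-2\zeta H[\m{u},\m{q}]+\theta\,\bE H[\m{v}]&\le\delta\left(\frac{\zeta^2N}{a\theta}+\frac{\theta M^2}s\right),\\
-g^2H[\m{u}]-2gH[\m{u},\m{q}]-\theta\,\bE H[\m{v}]&\le\delta\left(g^2N+\frac{M^2}t\right).
\end{align*}
The left sides add up to $\Lambda(N-\cI)$. Therefore
\begin{equation}\label{eq:c}
\frac{\Lambda}{\delta}\,\cI\ge\Gamma N-\left(1+\frac{t-1}{s-1}\right)\frac{M^2}t,\qquad\Gamma=\kappa\Lambda-\gamma\zeta^2-\frac{\zeta^2}{a\theta}.
\end{equation}

We need two lower bounds on $\Gamma$. Note that $\gamma\le1/\theta$ and $\zeta^2(1+1/a)/\theta=2\kappa\zeta$. Since $\zeta\le1$ and $\Lambda\ge4$, the first bound is $\Gamma\ge\kappa\Lambda-2\kappa\zeta\ge\kappa\Lambda/2$.

For the second, regard $\kappa\Lambda-\gamma\zeta^2$ as a function of $\gamma$. Its derivative is $\zeta^2\big(\frac{\kappa}{g-1}-1\big)\le0$. We may thus replace $\gamma$ by $1/\theta\ge1$, for which $\Lambda\ge4(1+\zeta)$. This gives $\Gamma\ge4\kappa+2\kappa\zeta$. Using $\theta(s-1)=(t-1)(2-a)$ and $s-1=(t-1)(2-a)+1-a$, we find
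\begin{align*}
(s-1)(1+a)\left[4\kappa+2\kappa\zeta-\mu^2\left(1+\frac{t-1}{s-1}\right)\right]
&=(t-1)F(a)+D_0(1-a^2)\\
&\ge D_1\left(-\frac{t-1}{4t^2}+\frac7{64}\right)>0 .
\end{align*}
Here we used $|a-\alpha|\le\frac1{2t}$, $a\le\frac34$, (\ref{eq:range}) and $\frac{t-1}{4t^2}\le\frac1{16}$. Hence (\ref{eq:c}) yields
\[
\cI\ge\frac{\delta\Gamma}{\Lambda}\left(N-\frac{M^2}{\mu^2t}\right),\qquad\frac{\delta\Gamma}{\Lambda}\ge\frac{1-\delta}2,
\]
and (\ref{eq:impl}) gives (\ref{eq:goal}). This completes the proof.

\section*{Appendix C\\Proof of Theorem \ref{thm:rec}}

Let $\m{f}=\widehat{\m{z}}-\m{z}^o$. Both points are feasible, so $\twon{\m{\Psi}\m{f}}\le2\epsilon$. Let $S$ index the $k$ largest entries of $\m{x}^o$ in modulus, and put $e_0=\onen{\m{x}^o-\m{x}^k}$. Then $\mixn{\m{z}^o_{S^c}}\le we_0$. We claim that
\begin{equation}\label{eq:cone}
\mixn{\m{f}_{S^c}}\le\lambda\mixn{\m{f}_S}+2we_0 .
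\end{equation}
For J-BPDN this follows from $\mixn{\widehat{\m{z}}}\le\mixn{\m{z}^o}$ and the triangle inequality. For the other two programs, put $J_j=\max\{|\widehat x_j|,|\widehat p_j|/r\}$. Then $|\widehat x_j|\le J_j$ and $\twon{\widehat{\m{z}}_j}\le wJ_j$, and optimality gives $\sum_jJ_j\le\onen{\m{x}^o}$. Hence
\[
\mixn{\widehat{\m{z}}_{S^c}}\le w\Big(\onen{\m{x}^o}-\sum_{j\in S}|\widehat x_j|\Big)\le w\left(\mixn{\m{f}_S}+e_0\right),
\]
which implies (\ref{eq:cone}).

Inequality (\ref{eq:cone}) remains true when $S$ is replaced by the set $T$ of the $k$ largest blocks of $\m{f}$. Put $Z=\twon{\m{f}_T}$ and $Y=k^{-1/2}\mixn{\m{f}_{T^c}}$. Then $Y\le\lambda Z+2wk^{-1/2}e_0$, while (\ref{eq:nsp}) gives $Z\le\rho Y+2\tau\epsilon$. Thus
\[
Z\le\frac{2\rho wk^{-1/2}e_0+2\tau\epsilon}{1-\lambda\rho},\qquad Y\le\frac{2wk^{-1/2}e_0+2\lambda\tau\epsilon}{1-\lambda\rho}.
\]
Every block outside $T$ has norm at most $Z/\sqrt k$, so $\twon{\m{f}}^2\le Z^2+ZY\le(Z+Y/2)^2$. This proves (\ref{eq:errx}).

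If $\widehat x_j\ne0$, then $\widehat\beta_j$ is the projection of $\widehat p_j/\widehat x_j$ onto $[-r,r]$. Projection is nonexpansive, so
\[
|\widehat\beta_j-\beta_j^o|\,|\widehat x_j|\le|\widehat p_j-\beta_j^o\widehat x_j|=\left|(-\beta_j^o,1)\,\m{f}_j\right|\le w\twon{\m{f}_j}.
\]
This also holds when $\widehat x_j=0$. Adding $|\widehat\beta_j-\beta_j^o|\,|\widehat x_j-x_j^o|\le2r\twon{\m{f}_j}$ gives $|\widehat\beta_j-\beta_j^o|\,|x_j^o|\le(w+2r)\twon{\m{f}_j}$, and (\ref{eq:errb}) follows.

\section*{Appendix D\\Proof of Theorem \ref{thm:sharp}}

Since $\mu$ is continuous, we may decrease $\delta$ slightly and keep $\mu<\lambda$. We then replace $\nu$ by $\min\{\nu,\delta^2\}$, which does not change $\mu$. It now suffices to construct examples with $\bar\delta_2\le\nu$ and $\bar\delta_{4k}\le\delta+O(1/k)$.

\subsection*{The Gram matrix}

Take $\alpha,P,Q,\xi$ from Lemma \ref{lem:par} and set
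\[
W=(1-\delta)(2+\xi)=\frac{\mu^2Q}2,\qquad X=\frac W{1+\xi},\qquad\eta=\delta+\nu-\frac Q2=\frac12\left(\delta+\nu-\frac{\delta-\nu}{2-\alpha}\right).
\]
We have $\eta>0$, because $\nu>0$ or $\alpha<1$, and also $\eta<(1+\nu)/2$. Let $L=\lceil(1+\nu)k/\eta\rceil\ge2k$ and $n=k+L$. With $\m{1}$ denoting all-ones vectors, define
\[
\m{G}=\begin{bmatrix}(1-\nu)\left(\m{I}_k-\frac1k\m{1}\m{1}^T\right)&\m{0}\\\m{0}&(1+\nu)\left(\m{I}_L-\frac1L\m{1}\m{1}^T\right)\end{bmatrix}+\frac Xk\,\m{g}\m{g}^T,\qquad\m{g}=\begin{bmatrix}\m{1}_k\\\mu^{-1}\m{1}_L\end{bmatrix}.
\]
This matrix is positive semidefinite and annihilates $(\m{1}_k,-\frac{\mu k}L\m{1}_L)$.

Consider a principal submatrix of $\m{G}-\m{I}$ with $ak$ indices in the first group and $(2-a)k$ in the second, where $0\le a\le1$. Vectors supported in one group and summing to zero are eigenvectors, with eigenvalue $-\nu$ or $\nu$. Their orthogonal complement consists of vectors that are constant on each group. Let such a vector have group sums $kx$ and $k\mu y$. Its squared norm and its quadratic form, both divided by $k$, are
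\[
\frac{x^2}a+\frac{\mu^2y^2}{2-a}\qquad\text{and}\qquad X(x+y)^2-\left(\frac\nu a+1-\nu\right)x^2+\mu^2\left(\frac\nu{2-a}-\eta_k\right)y^2,
\]
where $\eta_k=(1+\nu)k/L=\eta+O(1/k)$. Replacing $\eta_k$ by $\eta$ changes the Rayleigh quotient by $O(1/k)$, uniformly in $a$. We show that the quotient then lies in $[-\delta,\delta]$. We assume $a>0$; the case $a=0$ follows by taking $x=0$ and letting $a\to0$.

\subsection*{The upper bound}

We need $X(x+y)^2\le U_1x^2+U_2y^2$, where
\[
U_1=\frac{\delta+\nu}a+1-\nu,\qquad U_2=\mu^2\left(\frac{\delta-\nu}{2-a}+\eta\right).
\]
By the Cauchy--Schwarz inequality it is enough that $1/U_1+1/U_2\le1/X$. The left side is concave in $a$. At $a=\alpha$ we have $U_1=P+1-\delta=W/\xi$ and $U_2=W$, so its value there is $1/X$. Its derivative there is
\[
\frac1{W^2}\left(\frac{\sigma_+^2\xi^2}{\alpha^2}-\frac{\sigma_-^2\mu^2}{(2-\alpha)^2}\right)=0
\]
by (\ref{eq:par}). Hence its maximum is $1/X$.

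\subsection*{The lower bound}

Put $d=1-a$ and
\[
V_1=\frac{(\delta-\nu)(2+\xi)}X,\qquad V_2=\frac{\mu^2(\delta+\nu)}{X(2+\xi)} .
\]
Since $X-(1-\delta)=X/(2+\xi)$ and $\mu^2(\delta+\nu-\eta)+X=W+X=X(2+\xi)$, the required inequality is
\[
\frac X{2+\xi}\left(1+\frac{V_1d}{1-d}\right)x^2+2Xxy+X(2+\xi)\left(1-\frac{V_2d}{1+d}\right)y^2\ge0 .
\]
The coefficient of $x^2$ is positive, and the determinant of this form equals
\[
\frac{X^2d}{1-d^2}\left[(1-d)(V_1-V_2)+dV_1(2-V_2)\right].
\]
The inequality in (\ref{eq:par}) gives $V_1\ge V_2$, and $V_2\le\mu^2Q/W=2$. So the determinant is nonnegative, as required.

\subsection*{The sensing matrices}

The diagonal entries of $\m{G}$ are $1-\nu+O(1/k)$ on the first group and $1+\nu+O(1/k)$ on the second. Take vectors with Gram matrix $\m{G}$. Rescale each group by a factor $1+O(1/k)$ to obtain vectors $\m{\phi}_j$ with squared norms exactly $1-\nu$ and $1+\nu$, respectively. The matrix with these columns has $\delta_{2k}\le\delta+O(1/k)$, and
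\begin{equation}\label{eq:dep}
\sum_{j\le k}\m{\phi}_j=c\sum_{j>k}\m{\phi}_j\qquad\text{with}\quad cL=(\mu+o(1))k .
\end{equation}
If $\mu<1$, this already shows that standard basis pursuit fails on $(\m{1}_k,\m{0})$ for large $k$.

Let $\m{\chi}_1,\dots,\m{\chi}_n$ be orthonormal and orthogonal to all $\m{\phi}_j$. Define
\[
(\m{a}_j,\m{b}_j)=(\m{\phi}_j,\m{\chi}_j)\quad(j\le k),\qquad(\m{a}_j,\m{b}_j)=\left(\frac{\m{\phi}_j-r\m{\chi}_j}w,\frac{r\m{\phi}_j+\m{\chi}_j}w\right)\quad(j>k).
\]
Each pair is a rotation of $(\m{\phi}_j,\m{\chi}_j)$, so $\bar\delta_2\le\nu$ and $\bar\delta_{4k}\le\delta+O(1/k)$. If $\nu=0$, all columns have unit norm. If $r\le1$, we may give $\m{\chi}_j$ the squared norm $1-r^2\nu$ for $j>k$. This normalizes $\m{B}$ and preserves both bounds.

Take $\m{x}^o=(\m{1}_k,\m{0})$, $\m{\beta}^o=\m{0}$ and $\m{e}=\m{0}$. For $j>k$ we have $\m{a}_j+r\m{b}_j=w\m{\phi}_j$. By (\ref{eq:dep}), the point $\m{x}=(\m{0},\frac cw\m{1}_L)$, $\m{p}=r\m{x}$ is therefore feasible for all three programs. Its objective value is $cL/\lambda=(\mu/\lambda+o(1))k$, which is less than $k$ for large $k$. Every point with $\m{x}=\m{x}^o$ has objective value at least $k$, so no such point is optimal.

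\end{document}
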